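\documentclass[a4paper, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TO}{T\Omega}
\newcommand{\nrm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Cube tilings and values of $L$-functions]{Cube tilings and values of the $L$-functions of algebraic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

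\begin{abstract}
In this paper, we show that for an abelian extension of an arbitrary number field, the equivariant Tamagawa number conjecture at $s=0$ is equivalent to one archimedean inequality: every non-zero vector of a canonical lattice, made of regulators divided by $L$-values, has maximum norm at least $1$. We prove this inequality unconditionally for the Euclidean norm. We also give criteria of the same kind for non-abelian extensions and for all negative integers. The key ingredient is the theorem of Haj\'os on lattice tilings by cubes. The inequality for the maximum norm is not proved here, so we obtain a reduction of the conjectures of Stark and Gross, but no new case of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:intro}

The class number formula and the theorem of Borel \cite{Bor} express the leading terms of a Dedekind zeta function at non-positive integers as rational multiples of regulators. The conjectures of Stark \cite{Tat} and Gross \cite{Gro} predict the analogous statement for each Artin $L$-function. The equivariant Tamagawa number conjecture (ETNC) of Burns and Flach \cite{BF1}, \cite{BF2} is their integral refinement.

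For some special base fields there is an algebraic source of the required elements, namely cyclotomic elements, elliptic units, or, in the critical case, Eisenstein cocycles. Recently Radchenko and Wheeler \cite{RW} proved the algebraicity of the Stark numbers of real quadratic fields. For a general number field, the Shintani-Barnes cocycle of Bekki \cite{Bek} gives a uniform cohomological expression of partial zeta values at integers $k\geq 2$. This cocycle is transcendental, however, and no source of Stark elements is known.

The aim of this paper is to show that one need not construct these elements. For every number field, their existence, their Galois equivariance and their integrality at all primes follow from a lower bound for absolute values of real numbers.

\subsection{The lattice and the inequality}

Let $H/F$ be an abelian extension of number fields with group $G$, and let $k\geq 1$ be an integer. Dividing the equivariant regulators at $s=1-k$ by the leading term of the equivariant $L$-function gives a $G$-stable lattice
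\[
\Lambda_k(H/F)\subset \R[G],
\]
cf. Section \ref{sect:lattice}. The ETNC asserts that $\Lambda_k(H/F)=\Z[G]$, and the conjectures of Stark ($k=1$) and Gross ($k\geq2$) assert that $\Lambda_k(H/F)\subset\Q[G]$.

For $p\in\{1,2,\infty\}$, let $m_p$ be the smallest $\ell^p$-norm of a non-zero vector of $\Lambda_1(H/F)$, with respect to the basis $G$. Our main result, Theorem \ref{thm:main}, says the following.
\begin{enumerate}
\item We always have $m_\infty\leq 1\leq m_2\leq m_1$.
\item The ETNC for $H/F$ at $s=0$ holds if and only if $m_\infty\geq1$.
\end{enumerate}
Thus the whole conjecture lies in the passage from the bound $\sum_\sigma a_\sigma^2\geq 1$, which we prove, to the bound $\max_\sigma |a_\sigma|\geq 1$, which we do not. No rationality is assumed in (2). In Theorem \ref{thm:higher} we treat all $k$ by a scale-invariant form of the inequality. Its validity for all abelian extensions implies the Tamagawa number conjecture for Dedekind zeta functions as well.

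The implication in (2) rests on Minkowski's conjecture on cube tilings, proved by Haj\'os \cite{Haj}. The idea of combining the class number formulas of all subfields is classical, cf. \cite[Chapter II]{Tat}. The closest earlier work known to us is that of Roblot \cite{Rob}, who asked how far index formulas characterize Stark units and obtained results for cyclic extensions of small degree. An index formula fixes only a covolume. The point here is that a covolume and a packing condition together fix the lattice, in any degree and for any order of vanishing.

\subsection{Structure of the paper}

In Section \ref{sect:prelim} we recall the facts we need on lattices and relative $K$-groups. In Section \ref{sect:lattice} we define $\Lambda_k(H/F)$ and list its known properties. Section \ref{sect:euclid} proves the Euclidean inequality, and Section \ref{sect:tiling} classifies equivariant cube tilings. The criteria are deduced in Section \ref{sect:spec}.

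\section{Preliminaries}\label{sect:prelim}

\noindent\textbf{Convention.}
\begin{itemize}
\item $G$ is a finite group of order $n$.
\item The space $\R[G]^d=\bigoplus_{i=1}^d\R[G]e_i$ has the standard basis $\sigma e_i$ ($\sigma\in G$, $1\leq i\leq d$). The norms $\nrm{\cdot}_p$ and the scalar product refer to this basis.
\item For a discrete subgroup $\Lambda$, we write $\covol(\Lambda)$ for its Euclidean covolume in its real span.
\item For a lattice $\Lambda\subset\R^N$ of full rank, we put
\[
m_p(\Lambda):=\min_{0\neq a\in\Lambda}\nrm{a}_p,\qquad
\rho(\Lambda):=\max_{x\in\R^N}\min_{a\in\Lambda}\nrm{x-a}_\infty .
\]
\end{itemize}

\subsection{Review on the geometry of numbers}

\begin{lem}\label{lem:mink}
Let $\Lambda\subset\R^N$ be a lattice of covolume $c^N$, where $c>0$. Then $m_\infty(\Lambda)\leq c\leq 2\rho(\Lambda)$, and the following conditions are equivalent:
\begin{enumerate}
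\item[(i)] $m_\infty(\Lambda)=c$.
\item[(ii)] $2\rho(\Lambda)=c$.
\item[(iii)] The $\Lambda$-translates of $[-c/2,c/2]^N$ cover $\R^N$ and have disjoint interiors.
\end{enumerate}
\end{lem}

\begin{proof}
The cubes of side $t$ centered at the points of $\Lambda$ have disjoint interiors exactly when $t\leq m_\infty(\Lambda)$, and they cover exactly when $t\geq2\rho(\Lambda)$. Comparing volumes gives the inequalities.

Take $t=c$. If the interiors are disjoint, then the uncovered set is open and of measure zero, hence empty. If the cubes cover, then the intersection of two distinct interiors is open and of measure zero, hence empty.
\end{proof}

We call $\Lambda$ \textit{critical} if it satisfies these conditions.

\begin{thm}[Haj\'os \cite{Haj}, cf. \cite{SS}]\label{thm:hajos}
A critical lattice of covolume $1$ in $\R^N$ contains one of the standard basis vectors.
\end{thm}

\subsection{Relative $K$-groups and lattices}

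The group $K_0(\Z[G],\R)$ consists of the classes $[P,\phi,Q]$, where $P$ and $Q$ are finitely generated projective $\Z[G]$-modules and $\phi:P\otimes\R\to Q\otimes\R$ is an $\R[G]$-isomorphism. It lies in an exact sequence
\begin{equation}\label{eqn:loc}
K_1(\Z[G])\to K_1(\R[G])\xrightarrow{\partial}K_0(\Z[G],\R)\to K_0(\Z[G]).
\end{equation}
By Swan's theorem, $P$ and $Q$ are locally free, necessarily of the same rank. See \cite{CR} for these facts. We call a class \textit{rational} if it comes from $K_0(\Z[G],\Q)$.

For the trivial group, we identify $K_0(\Z,\R)$ with $\R_{>0}$ by taking $|\det\phi|$ with respect to $\Z$-bases. For a subgroup $\Delta\subset G$, restriction to $\Delta$ followed by taking $\Delta$-coinvariants defines a homomorphism
\[
v_\Delta:K_0(\Z[G],\R)\to\R_{>0}.
\]

\begin{lem}\label{lem:perm}
If $\sum_\Delta n_\Delta\Ind_\Delta^G1=0$ with $n_\Delta\in\Z$, then $\prod_\Delta v_\Delta(x)^{n_\Delta}=1$ for all $x\in K_0(\Z[G],\R)$.
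\end{lem}

\begin{proof}
Let $x=[P,\phi,Q]$. For a right $\Z[G]$-lattice $A$, let $v_A$ be the absolute value of the determinant of $1\otimes\phi$ with respect to $\Z$-bases of $A\otimes_{\Z[G]}P$ and $A\otimes_{\Z[G]}Q$. It is multiplicative in direct sums.

Suppose $A'\subset A$ has finite index. Since $P$ and $Q$ are locally free of the same rank, the groups $(A/A')\otimes_{\Z[G]}P$ and $(A/A')\otimes_{\Z[G]}Q$ have the same order. By flatness we get $v_{A'}=v_A$. Thus $v_A$ depends only on $A\otimes\Q$. Now take $A=\Z[\Delta\backslash G]$, for which $v_A=v_\Delta(x)$.
\end{proof}

In the rest of this subsection $G$ is abelian. An \textit{invertible lattice} is a subgroup $\Lambda=\gamma I\subset\R[G]$, where $\gamma\in\R[G]^\times$ and $I\subset\Q[G]$ is an invertible fractional $\Z[G]$-ideal. Choose a generator $b_p$ of $I\otimes\Z_p$ for each prime $p$. For an idempotent $e\in\Q[G]$, let $N_e$ denote the determinant of multiplication on the $e$-part of the group algebra. Then
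\begin{equation}\label{eqn:nu}
\nu_\Lambda(e):=\frac{\covol(e\Lambda)}{\covol(e\Z[G])}=|N_e(\gamma)|\prod_p|N_e(b_p)|_p^{-1}.
\end{equation}
In particular, $\nu_\Lambda(e+e')=\nu_\Lambda(e)\nu_\Lambda(e')$ whenever $ee'=0$.

For $x=[P,\phi,Q]$, define an invertible lattice $\Lambda(x)$ by
\[
(\det\phi)(\det P)=\Lambda(x)\cdot\det Q,
\]
where $\det$ is the top exterior power over the group ring. The map $x\mapsto\Lambda(x)$ is a homomorphism, and it commutes with passage to a quotient of $G$.

\begin{lem}\label{lem:det}
\begin{enumerate}
\item We have $x=0$ if and only if $\Lambda(x)=\Z[G]$.
\item The class $x$ is rational if and only if $\Lambda(x)\subset\Q[G]$.
\item We have $\covol(\Lambda(x))=v_{\{1\}}(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The ``only if'' parts are clear.

(1) Suppose $\Lambda(x)=\Z[G]$. Then $\det P\simeq\det Q$. Since $K_0(\Z[G])=\Z\oplus\Pic(\Z[G])$, the sequence \eqref{eqn:loc} gives $x=\partial\gamma$ with $\gamma\in K_1(\R[G])=\R[G]^\times$. Then $\gamma\Z[G]=\Z[G]$, so $\gamma\in\Z[G]^\times$ and $x=0$.

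(2) Choose an isomorphism $\phi'$ defined over $\Q$, and write $x=[P,\phi',Q]+\partial\gamma$. If $\Lambda(x)\subset\Q[G]$, then $\gamma\in\Q[G]^\times$, so $x$ is rational.

(3) Fix $\Q[G]$-bases of $P\otimes\Q$ and $Q\otimes\Q$. Let $A_p$ and $B_p$ be the matrices of $\Z_p[G]$-bases of $P\otimes\Z_p$ and $Q\otimes\Z_p$. In \eqref{eqn:nu} we can take $\gamma=\det\phi$ and $b_p=\det A_p/\det B_p$. For a matrix over a commutative algebra, the determinant over the ground field is the norm of the determinant over the algebra. Hence \eqref{eqn:nu} with $e=1$ equals $v_{\{1\}}(x)$.
\end{proof}

\section{The lattice $\Lambda_k(H/F)$}\label{sect:lattice}

\subsection{Definition and known properties}

Let $H/F$ be a Galois extension of number fields with group $G$, and let $k\geq1$. We write
\[
\TO_k(H/F):=\TO\big(h^0(\Spec H)(1-k),\Z[G]\big)\in K_0(\Z[G],\R)
\]
for the invariant of Burns and Flach. For these motives it is defined unconditionally \cite{BF1}, \cite{BF2}. The \textit{ETNC for $H/F$ at $s=1-k$} is the assertion $\TO_k(H/F)=0$. For a number field $E$, put
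\[
\lambda_k(E):=\TO_k(E/E)\in\R_{>0}.
\]

We use the following known results, and no other arithmetic input.
\begin{enumerate}
\item[(P1)] Restriction to a subgroup $\Delta$ sends $\TO_k(H/F)$ to $\TO_k(H/H^\Delta)$. If $\Delta$ is normal, taking $\Delta$-coinvariants sends it to $\TO_k(H^\Delta/F)$. See \cite[Section 4]{BF1}.
\item[(P2)] The class $\TO_k(H/F)$ is rational if and only if the conjecture of Stark ($k=1$) or Gross ($k\geq2$) holds for all characters of $G$. See \cite{BF2}.
\item[(P3)] We have $\lambda_1(E)=1$ by the class number formula, and $\lambda_k(E)\in\Q$ for $k\geq2$ by \cite{Bor}.
\item[(P4)] We have $\lambda_k(\Q)=1$ for all $k$. This is a special case of \cite{BG} and \cite{HK}, completed at the prime $2$ in \cite{Fla}.
\end{enumerate}
By (P1), we have
\begin{equation}\label{eqn:v}
v_\Delta(\TO_k(H/F))=\lambda_k(H^\Delta).
\end{equation}

\begin{dfn}
If $G$ is abelian, we put $\Lambda_k(H/F):=\Lambda(\TO_k(H/F))\subset\R[G]$.
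\end{dfn}

\begin{lem}\label{lem:covol}
Let $G$ be abelian and let $\Delta\subset G$ be a subgroup. The image of $\Lambda_k(H/F)$ in $\R[G/\Delta]$ is $\Lambda_k(H^\Delta/F)$, and its covolume is $\lambda_k(H^\Delta)$.
\end{lem}

\begin{proof}
Combine (P1), Lemma \ref{lem:det} (3), and \eqref{eqn:v}.
\end{proof}

\subsection{Description in terms of units}

The following description is not needed in the proofs, but it shows what the inequalities say. Let $k=1$ and let $G$ be abelian. Let $S$ be a finite set of places of $F$ containing the infinite and the ramified ones. Let $T$ be a finite set of places, disjoint from $S$, such that the group $U$ of $S$-units of $H$ congruent to $1$ above $T$ is torsion-free.

There is a canonical perfect complex $C$ of $\Z[G]$-modules, acyclic outside degrees $0$ and $1$, with $H^0(C)=U$. The module $H^1(C)$ is an extension of the group of degree zero divisors above $S$ by the $(S,T)$-class group. The Dirichlet regulator induces an isomorphism $\vartheta:\R\otimes\det C\to\R[G]$. Let $\theta^*\in\R[G]^\times$ be the element such that $\chi(\theta^*)$ is the leading coefficient of $L_{S,T}(\chi^{-1},s)$ at $s=0$. In the formulation of \cite[Section 3]{BKS}, the lattice in question is
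\[
(\theta^*)^{-1}\,\vartheta(\det C).
\]

\begin{rmk}
The normalizations in the literature differ by inversion of the lattice and by the involution $\sigma\mapsto\sigma^{-1}$. These operations preserve (P1)--(P4), so our results hold in each normalization.
\end{rmk}

\section{The Euclidean inequality}\label{sect:euclid}

In this section $G$ is abelian. For an idempotent $e\in\Q[G]$ and an invertible lattice $\Lambda$, put $\Lambda^e:=\Lambda\cap e\R[G]$. Since $e$ is fixed by $\sigma\mapsto\sigma^{-1}$, multiplication by $e$ is the orthogonal projection onto $e\R[G]$.

\subsection{Covolumes of the rational components}

\begin{lem}\label{lem:had}
Let $0\neq e\in\Q[G]$ be an idempotent, let $s:=\dim e\R[G]$, and put $D:=\covol(\Z[G]^e)$. Then
\[
\covol(e\Z[G])=D^{-1},\qquad D^2\geq(n/s)^s .
\]
\end{lem}

\begin{proof}
Since $\Z[G]$ is self-dual, the dual lattice of $e\Z[G]$ in $e\R[G]$ is $\Z[G]^e$. This gives the first assertion.

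Let $B$ be an integral $n\times s$ matrix whose columns form a basis of $\Z[G]^e$. Then $D^2=\det({}^t\!BB)$, and the matrix of multiplication by $e$ is $B({}^t\!BB)^{-1}\,{}^t\!B$. Each of its diagonal entries is the coefficient of $1$ in $e$, which is $s/n$.

Choose a set $J$ of $s$ rows with $\det B_J\neq0$. The corresponding principal minor of the projection matrix is $(\det B_J)^2/D^2\geq D^{-2}$. By Hadamard's inequality for positive semi-definite matrices, this minor is at most $(s/n)^s$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $\Lambda=\Lambda_1(H/F)$. For every idempotent $e\in\Q[G]$, we have $\covol(\Lambda^e)=\covol(\Z[G]^e)$.
\end{lem}

\begin{proof}
For a subgroup $\Delta$, put $e_\Delta:=|\Delta|^{-1}\sum_{\sigma\in\Delta}\sigma$. The natural isomorphism $e_\Delta\R[G]\simeq\R[G/\Delta]$ sends $e_\Delta\Z[G]$ to $\Z[G/\Delta]$ and $e_\Delta\Lambda$ to the image of $\Lambda$. By Lemma \ref{lem:covol} and (P3), we get $\nu_\Lambda(e_\Delta)=1$.

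Let $f_\Delta$ be the sum of the idempotents of the characters with kernel exactly $\Delta$. The non-zero $f_\Delta$ are the primitive idempotents of $\Q[G]$, and $e_\Delta=\sum_{\Delta'\supset\Delta}f_{\Delta'}$. By descending induction on $\Delta$ and the multiplicativity of $\nu_\Lambda$, we find $\nu_\Lambda(f_\Delta)=1$. Hence $\nu_\Lambda(e)=1$ for all $e$, i.e., $\covol(e\Lambda)=\covol(e\Z[G])$.

Finally, $\Lambda\otimes\Z_p\simeq\Z_p[G]$ for every $p$, and therefore $[e\Lambda:\Lambda^e]=[e\Z[G]:\Z[G]^e]$. This proves the lemma.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:euclid}
Let $0\neq a\in\Lambda_1(H/F)$, and let $s$ be the number of characters $\chi$ of $G$ with $\chi(a)\neq0$. Then
\[
\prod_{\chi(a)\neq0}|\chi(a)|\geq(n/s)^s,\qquad \nrm{a}_2^2\geq n/s\geq1 .
\]
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda_1(H/F)=\gamma I$ and $a=\gamma b$ with $b\in\Q[G]$. Since $\gamma$ is a unit, the set of $\chi$ with $\chi(a)\neq0$ is Galois-stable. Let $e\in\Q[G]$ be the corresponding idempotent, let $D$ be as in Lemma \ref{lem:had}, and let $\Pi$ be the product in the statement.

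The lattice $a\Z[G]=a\cdot e\Z[G]$ has covolume $\Pi/D$. It is contained in $\Lambda^e$, which has covolume $D$ by Lemma \ref{lem:comp}. Hence $\Pi\geq D^2\geq(n/s)^s$. By Parseval's identity and the inequality of arithmetic and geometric means,
\[
\nrm{a}_2^2=\frac1n\sum_\chi|\chi(a)|^2\geq\frac sn\,\Pi^{2/s}\geq\frac ns . \qedhere
\]
\end{proof}

\begin{rmk}
Both bounds are sharp. They are equalities for $a=\sum_{\sigma\in\Delta}\sigma$, and this element lies in $\Lambda_1(H/F)$ whenever the ETNC holds for $H/F$ at $s=0$.
\end{rmk}

\section{Equivariant cube tilings}\label{sect:tiling}

\subsection{Classification}

In this subsection $G$ is any finite group.

\begin{prop}\label{prop:tiling}
Let $\Lambda\subset\R[G]^d$ be a critical lattice of covolume $1$ which is stable under left multiplication by $G$. Then, after permuting $e_1,\dots,e_d$, the lattice $\Lambda$ has a $\Z[G]$-basis of the form
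\[
e_i+\sum_{j<i}u_{ij}e_j\qquad(1\leq i\leq d,\ u_{ij}\in\R[G]).
\]
In particular, if $d=1$, then $\Lambda=\Z[G]$.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By Theorem \ref{thm:hajos}, $\Lambda$ contains some $\sigma e_i$, and we may assume $i=1$. Since $\Lambda$ is $G$-stable, it contains $\Z[G]e_1$. Hence any vector of $\Lambda$ can be translated by an element of $\Z[G]e_1$ so that its first $n$ coordinates lie in $[-1/2,1/2]$.

Since $m_\infty(\Lambda)=1$, this has two consequences. First, $\Lambda\cap\R[G]e_1=\Z[G]e_1$. Second, the image $\Lambda'$ of $\Lambda$ in $\R[G]^d/\R[G]e_1=\R[G]^{d-1}$ has no non-zero vector of maximum norm less than $1$.

By the first consequence, $\Lambda'$ is a $G$-stable lattice of covolume $1$, and by the second it is critical. We apply the induction hypothesis to $\Lambda'$, lift the resulting basis to $\Lambda$, and adjoin $e_1$.
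\end{proof}

\subsection{Other norms}

The following example shows that the maximum norm cannot be replaced by an $\ell^p$-norm with $p<\infty$, even for lattices satisfying the conclusion of Lemma \ref{lem:comp}.

\begin{ex}
Let $G=\langle\sigma\rangle$ have order $5$, and put
\[
\gamma_t:=\exp\big(t(\sigma+\sigma^4-\sigma^2-\sigma^3)\big),\qquad\Lambda_t:=\gamma_t\Z[G].
\]
The character values of $\gamma_t$ are $1$, once, and $\exp(\pm\sqrt5\,t)$, twice each. Thus $\nu_{\Lambda_t}(e)=1$ for all $e$. For $t\neq0$, the coefficient of $1$ in $\gamma_t$ is $(1+4\cosh(\sqrt5\,t))/5>1$.

A non-zero $b\in\Z[G]$ outside $\pm G$ has $\nrm{b}_p\geq2^{1/p}$. Therefore, for fixed $p<\infty$ and small $t\neq0$, we have $m_p(\Lambda_t)>1$, although $\Lambda_t\neq\Z[G]$.
\end{ex}

\section{Specialization to the zeta values}\label{sect:spec}

\subsection{Leading terms at $s=0$}

\begin{thm}\label{thm:main}
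Let $H/F$ be an abelian extension of number fields, and put $\Lambda=\Lambda_1(H/F)$. Then
\[
m_\infty(\Lambda)\leq1\leq m_2(\Lambda)\leq m_1(\Lambda),
\]
and the following conditions are equivalent:
\begin{enumerate}
\item[(i)] The ETNC holds for $H/F$ at $s=0$.
\item[(ii)] Every non-zero $a\in\Lambda$ satisfies $\nrm{a}_\infty\geq1$.
\item[(iii)] For every $x\in\R[G]$ there is $a\in\Lambda$ with $\nrm{x-a}_\infty\leq1/2$.
\item[(iv)] Some non-zero $a\in\Lambda$ satisfies $\nrm{a}_1\leq1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:covol} and (P3), the lattice $\Lambda$ has covolume $1$. The inequalities follow from Lemma \ref{lem:mink} and Proposition \ref{prop:euclid}.

By Lemma \ref{lem:det} (1), condition (i) means $\Lambda=\Z[G]$, which implies (ii), (iii) and (iv). Conversely, each of (ii) and (iii) says that $\Lambda$ is critical, and then $\Lambda=\Z[G]$ by Proposition \ref{prop:tiling}.

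Finally, let $a$ be as in (iv). Then $1\leq\nrm{a}_2\leq\nrm{a}_1\leq1$, so $a\in\pm G$. Hence $\Z[G]\subset\Lambda$, and these lattices coincide because they have the same covolume.
\end{proof}

\begin{cor}
Each of the conditions (ii), (iii), (iv) implies Stark's conjecture for all characters of $G$, and the Rubin-Stark conjecture for $H/F$.
\end{cor}

\begin{proof}
The first assertion follows from (P2). The second follows from the theorem of Burns \cite{Bur} that the ETNC for $H/F$ at $s=0$ implies the Rubin-Stark conjecture for $H/F$.
\end{proof}

For a non-abelian extension there is no canonical lattice, but the inequality for any one presentation is enough.

\begin{thm}\label{thm:nonab}
Let $H/F$ be any Galois extension of number fields with group $G$. The ETNC holds for $H/F$ at $s=0$ if and only if we can write $\TO_1(H/F)=[P,\phi,\Z[G]^d]$ for some $d$, $P$, $\phi$ such that
\[
\nrm{\phi(y)}_\infty\geq1\quad\text{for all non-zero }y\in P.
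\]
\end{thm}

\begin{proof}
The zero class is represented by the identity map of $\Z[G]$, which satisfies the inequality.

Conversely, take such a presentation. By \eqref{eqn:v} and (P3), the $G$-stable lattice $\phi(P)$ has covolume $\lambda_1(H)=1$, so it is critical. By Proposition \ref{prop:tiling}, we have $\phi(P)=u(\Z[G]^d)$ for an $\R[G]$-automorphism $u$ which is unipotent and triangular in some ordering of the basis. Therefore
\[
\TO_1(H/F)=[\Z[G]^d,u,\Z[G]^d]=\partial u .
\]
Since $u$ is a product of elementary matrices, its class in $K_1(\R[G])$ is trivial.
\end{proof}

\subsection{Leading terms at negative integers}

By the functional equation, the leading terms at $s=1-k$ for $k\geq2$ are determined by the partial zeta values at $s=k$. Here we do not assume that $\Lambda_k(H/F)$ has covolume $1$. We consider instead the scale-invariant inequality
\begin{equation}\label{eqn:crit}
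\nrm{a}_\infty^{\,[H:F]}\geq\covol(\Lambda_k(H/F))\quad\text{for all non-zero }a\in\Lambda_k(H/F).
\end{equation}

\begin{thm}\label{thm:higher}
Let $k\geq1$, and let $H/F$ be an abelian extension of number fields.
\begin{enumerate}
\item The inequality \eqref{eqn:crit} holds if and only if $\Lambda_k(H/F)=\lambda_k(F)\,\Z[G]$. In this case the conjecture of Stark or Gross at $s=1-k$ holds for all characters of $G$.
\item Let $L/\Q$ be a finite Galois extension. Suppose that \eqref{eqn:crit} holds for $L/L^C$ for every cyclic subgroup $C\subset\Gal(L/\Q)$. Then $\lambda_k(E)=1$ for every subfield $E\subset L$.
\item The ETNC at $s=1-k$ holds for all abelian extensions of number fields if and only if \eqref{eqn:crit} holds for all of them.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Any positive multiple of $\Z[G]$ satisfies \eqref{eqn:crit}. Conversely, suppose \eqref{eqn:crit} holds, and let $c^n$ be the covolume. Then $c^{-1}\Lambda_k(H/F)$ is critical of covolume $1$, so $\Lambda_k(H/F)=c\,\Z[G]$ by Proposition \ref{prop:tiling}. Lemma \ref{lem:covol} with $\Delta=G$ gives $c=\lambda_k(F)$, which is rational by (P3). The last assertion follows from Lemma \ref{lem:det} (2) and (P2).

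(2) Put $\Gamma:=\Gal(L/\Q)$. For a subgroup $\Delta\subset\Gamma$, set
\[
f(\Delta):=\log\lambda_k(L^\Delta)-\frac{[\Gamma:\Delta]}{|\Gamma|}\log\lambda_k(L).
\]
By \eqref{eqn:v} and Lemma \ref{lem:perm}, the assignment $\Ind_\Delta^\Gamma1\mapsto f(\Delta)$ extends to a linear function on the $\Q$-span of the permutation characters.

For cyclic $C$, part (1) and Lemma \ref{lem:covol} give $\lambda_k(L)=\lambda_k(L^C)^{|C|}$, i.e., $f(C)=0$. By Artin's induction theorem, every permutation character is a rational combination of the characters $\Ind_C^\Gamma1$ with $C$ cyclic. Hence $f(\Delta)=0$ for all $\Delta$.

Taking $\Delta=\Gamma$ and using (P4), we find $\lambda_k(L)=1$. Then $f(\Delta)=0$ gives $\lambda_k(L^\Delta)=1$ for all $\Delta$.

(3) The ETNC implies \eqref{eqn:crit} by Lemma \ref{lem:det} (1). Conversely, apply (2) to the Galois closure of $F$ over $\Q$ to get $\lambda_k(F)=1$. Then (1) gives $\Lambda_k(H/F)=\Z[G]$. This completes the proof.
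\end{proof}

\end{document}
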